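\documentclass[12pt]{amsart}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\gve{\varepsilon}
\DeclareMathOperator{\vb}{vb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The virtual Betti number and the Bohr homeomorphism problem
for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note solves the analogue of van Douwen's homeomorphism problem (see \cite{d})
for finitely generated residually finite amenable groups,
and finds an algebraic invariant of Bohr homeomorphism for all finitely generated groups.
For a group $G$, let $G^{\#}$ be $G$ with its {\it Bohr topology},
the weakest topology in which all finite-dimensional unitary representations are continuous.
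The problem is to decide when $G^{\#}$ and $H^{\#}$ are homeomorphic as topological spaces.
For finitely generated $G$, the {\it virtual first Betti number\/} $\vb(G)$
is the supremum of those $k\geq0$ for which a finite index subgroup of $G$
has $\Z^{k}$ as a quotient.
Let $\Q$ carry its usual topology,
and let $\Sigma$ be the subspace of $(\Z^{\#})^{\N}$ formed by the finitely supported sequences.
Our results are these:

\begin{thm}\label{main1}
Let $G$ be a finitely generated group and let $k\in\N$.
Then $\vb(G)\geq k$ if and only if $G^{\#}$ is homeomorphic to $(\Z^{k})^{\#}\times X$
for some space $X$.
In particular, finitely generated groups with homeomorphic Bohr topologies
have the same virtual first Betti number.
\end{thm}

\begin{thm}\label{main2}
Let $G$ be an infinite, finitely generated, residually finite group
with no nonabelian free subgroup, and let $k=\vb(G)$.
Then $G^{\#}$ is homeomorphic to
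\[
\begin{cases}
(\Z^{k})^{\#}&\text{if $G$ is virtually abelian,}\\
(\Z^{k})^{\#}\times\Q&\text{if $G$ is not virtually abelian and $k<\infty$,}\\
\Sigma&\text{if $k=\infty$.}
\end{cases}
\]
Two such groups have homeomorphic Bohr topologies if and only if
they have the same virtual first Betti number
and either both or neither are virtually abelian.
\end{thm}

For a finitely generated group, residual finiteness just means that $G^{\#}$ is Hausdorff,
and amenable groups have no nonabelian free subgroups.
For example, the Baumslag--Solitar group $BS(1,2)$ and the lamplighter group $(\Z/2\Z)\wr\Z$
both give the space $\Z^{\#}\times\Q$.
The integer Heisenberg group gives $(\Z^{2})^{\#}\times\Q$,
the Grigorchuk group gives $\Q$, and $\Z\wr\Z$ gives $\Sigma$.
Theorem~\ref{free} below shows that the hypothesis on free subgroups cannot be dropped.

\medskip\noindent
{\bf Definition.}
A {\it virtual homomorphism\/} of $G$ is a homomorphism $\lambda\colon G_{\lambda}\to\R$,
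where $G_{\lambda}$ has finite index in $G$.
A {\it virtually affine function\/} is a function $\ell$, defined on a coset $G_{\lambda}t$,
of the form $\ell(xt)=\lambda(x)+c$.
\medskip

Theorem~\ref{main1} comes from a description of the continuous maps into $\Z^{\#}$,
which needs neither commutativity nor amenability.

\begin{thm}\label{local}
Let $G$ be a countable group, let $f\colon G^{\#}\to\Z^{\#}$ be continuous, and let $x_{0}\in G$.
Then there are virtually affine functions $\ell_{1},\ldots,\ell_{m}$ and a constant $C$
such that the sets
\[
V_{i}=\bigl\{x\in\operatorname{dom}\ell_{i}:|f(x)-\ell_{i}(x)|\leq C\bigr\},\qquad i=1,\ldots,m,
\]
are closed and cover a neighborhood of $x_{0}$.
\end{thm}

We first deduce Theorems~\ref{main1} and \ref{main2}.
We write $e(\alpha)=e^{2\pi i\alpha}$, and $\approx$ stands for ``is homeomorphic to''.
A set $S\subset G$ is {\it syndetic\/} if $G=ES$ for a finite set $E$.
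The following facts are standard.

\begin{itemize}
\item[(a)] $G^{\#}$ is a totally bounded topological group,
so its nonempty open sets are syndetic.
Every homomorphism is Bohr continuous.
\item[(b)] A finite index subgroup $G_{1}$ is clopen in $G^{\#}$,
and it inherits the topology of $G_{1}^{\#}$, as one sees by inducing representations.
Every homomorphism from $G_{1}$ to the circle is a matrix coefficient of its induced representation,
and that representation has virtually abelian image.
\item[(c)] $(\Z^{k})^{\#}=(\Z^{\#})^{k}$.
This space is countable, Hausdorff and regular, hence zero-dimensional.
Splitting $\Z$ into the cosets of $m\Z$ gives $\Z^{\#}\approx\Z^{\#}\times\{0,\ldots,m-1\}$,
with $0$ going to $(0,0)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let a finite index subgroup $G_{1}$ map onto $\Z^{k}$ with kernel $N$,
and let $g_{1},\ldots,g_{k}$ lift the standard basis.
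By (a), the section $(n_{1},\ldots,n_{k})\mapsto g_{1}^{n_{1}}\cdots g_{k}^{n_{k}}$ is continuous.
Hence $G_{1}^{\#}\approx(\Z^{k})^{\#}\times N$, where $N$ has the subspace topology.
By (b), $G^{\#}$ is the product of $G_{1}^{\#}$ and a finite discrete space.

Conversely, if $(\Z^{k})^{\#}$ is a factor of $G^{\#}$,
then there is a continuous open map $f\colon G^{\#}\to(\Z^{k})^{\#}$.
Apply Theorem~\ref{local} to each coordinate of $f$.
We get a nonempty open set $V$ covered by finitely many nonempty sets $W$,
on each of which every coordinate of $f$ is at bounded distance from a virtually affine function.
Fix such a $W$ and $t\in W$, and let $G_{1}$ be the intersection of the $k$ subgroups involved.
Then $W\subset G_{1}t$, and $f(x)-\lambda(xt^{-1})$ is bounded on $W$
for a homomorphism $\lambda\colon G_{1}\to\R^{k}$.
If $\vb(G)<k$, then $\lambda(G_{1})$ lies in a hyperplane.
In that case $f(V)$ lies within bounded distance of finitely many hyperplanes,
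and so has density zero in $\Z^{k}$.
This is impossible, since $f(V)$ is open and hence syndetic.
\end{proof}

For Theorem~\ref{main2} we also need a back-and-forth lemma.

\begin{lma}\label{baf}
Let $K_{1},K_{2},\ldots$ be zero-dimensional Hausdorff topological groups.
Let $D$ and $D'$ be countable subsets of $\prod_{n}K_{n}$,
each of which projects onto $K_{1}\times\cdots\times K_{n}$ for every $n$.
Then $D\approx D'$.
\end{lma}

\begin{proof}
Any locally constant maps $a_{n}\colon K_{1}\times\cdots\times K_{n-1}\to K_{n}$
define a homeomorphism $h$ of $\prod_{n}K_{n}$ by $h(x)_{n}=a_{n}(x_{1},\ldots,x_{n-1})x_{n}$.
The maps $a_{1},\ldots,a_{n}$ define in the same way
a bijection $h_{n}$ of $K_{1}\times\cdots\times K_{n}$.
Write $x|n=(x_{1},\ldots,x_{n})$.

We choose the $a_{n}$ successively, keeping a finite list of pairs $(d,d')\in D\times D'$.
At level $n$ we require that the points $d|n$ be distinct and that $h_{n}(d|n)=d'|n$.
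To pass to level $n+1$ with the same list,
take a locally constant $a_{n+1}$ with $a_{n+1}(d|n)=d'_{n+1}d_{n+1}^{-1}$ for all listed pairs.
To add an unlisted point $d\in D$, raise the level until $d|n$ differs from
the initial segments of the listed points of $D$,
and then choose $d'\in D'$ with $d'|n=h_{n}(d|n)$.
Points of $D'$ are added symmetrically.
Alternating between enumerations of $D$ and $D'$, we obtain $h(D)=D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $G_{n}$ be the intersection of all subgroups of $G$ of index at most $n$.
It is normal and has finite index.
Let $A_{n}=G_{n}/N_{n}\cong\Z^{b_{n}}$ be its largest torsion-free abelian quotient.
The subgroups $N_{n}$ are normal in $G$ and decrease to the trivial group,
and the numbers $b_{n}$ are nondecreasing with supremum $k$.
Put $Q_{n}=G/N_{n}$, $Q_{0}=A_{0}=\{1\}$ and $b_{0}=0$.

By the Tits alternative \cite{t},
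a subgroup of $GL_{d}(\mathbb{C})$ with no nonabelian free subgroup is virtually solvable.
Since free subgroups lift from quotients,
this applies to the image of any representation $\sigma\colon G\to U(d)$.
The identity component of the compact Lie group $\overline{\sigma(G)}$ is then solvable,
hence a torus, and so $\sigma(G)$ is virtually abelian.
As $G$ is finitely generated, $\sigma(G_{n})$ is torsion-free abelian for large $n$,
and $\sigma$ factors through $Q_{n}$.
Thus the topology of $G^{\#}$ is the one induced by the maps $G\to Q_{n}^{\#}$.

Let $K_{n}$ be the kernel of $Q_{n}\to Q_{n-1}$, with the topology inherited from $Q_{n}^{\#}$.
The image $B$ of $A_{n}$ lies in $A_{n-1}$, so it is free abelian,
and it has finite index in $Q_{n-1}$.
Hence $A_{n}\to B$ splits.
Translating a splitting to the other cosets of $B$
gives a continuous section $Q_{n-1}^{\#}\to Q_{n}^{\#}$.
Therefore $Q_{n}^{\#}\approx Q_{n-1}^{\#}\times K_{n}$,
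compatibly with the projections to $Q_{n-1}^{\#}$.
Moreover, $K_{n}\cap A_{n}$ is a direct summand of $A_{n}$ and is open of finite index in $K_{n}$.
So
\[
K_{n}\approx(\Z^{\#})^{b_{n}-b_{n-1}}\times F_{n}
\]
for a finite discrete space $F_{n}$, with the identity going to a point $(0,z_{n})$.

It follows that $G^{\#}$ is homeomorphic to a countable subset of $\prod_{n}K_{n}$
that projects onto every $K_{1}\times\cdots\times K_{n}$.
By Lemma~\ref{baf}, we may replace this subset
by the set of sequences that eventually equal the identity.
Regrouping the coordinates, we get $G^{\#}\approx(\Z^{k})^{\#}\times\Phi$ if $k<\infty$,
and $G^{\#}\approx\Sigma\times\Phi$ if $k=\infty$.
Here $\Phi\subset\prod_{n}F_{n}$ consists of the sequences that eventually agree with $(z_{n})$.
If infinitely many $F_{n}$ have more than one point,
then $\Phi$ is a countable metrizable space without isolated points,
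and so $\Phi\approx\Q$ by Sierpi\'nski's theorem \cite{s}.
Otherwise $\Phi$ is finite.

If $G$ is virtually abelian, then $1\leq k<\infty$ and $N_{n}$ is eventually trivial.
So $\Phi$ is finite, and (c) absorbs it.
If $G$ is not virtually abelian, then infinitely many $K_{n}$ are nontrivial,
and for $k<\infty$ this gives $\Phi\approx\Q$.
For $k=\infty$, we apply $\Z^{\#}\approx\Z^{\#}\times\{0,1\}$ in every coordinate
to get $\Sigma\approx\Sigma\times\Q$.
Since $\Q\times\Phi\approx\Q$, it follows that $\Sigma\times\Phi\approx\Sigma$.

It remains to tell the spaces apart.
The number $k$ is a topological invariant by Theorem~\ref{main1}.
The space $(\Z^{k})^{\#}\times\Q$ has nontrivial convergent sequences, while $(\Z^{k})^{\#}$ has none.
Indeed, if $y_{n}\to0$ in $(\Z^{k})^{\#}$,
then $\int_{[0,1]^{k}}e(\alpha\cdot y_{n})\,d\alpha\to1$ by dominated convergence,
so $y_{n}=0$ for large $n$.
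\end{proof}

The proof of Theorem~\ref{local} uses the compact space $\beta G$ of ultrafilters on the set $G$.
The group $G$ acts on it on the left, with $\lim_{x\to tp}F(x)=\lim_{x\to p}F(tx)$.
For $A\subset G$, the set $\overline{A}=\{p\in\beta G:A\in p\}$ is clopen.

\medskip\noindent
{\bf Definition.}
A set $A\subset G$ is {\it piecewise syndetic\/}
if $\overline{A}$ meets a minimal nonempty closed invariant subset of $\beta G$.
Otherwise we call $A$ {\it small}.
\medskip

Finite unions of small sets are small, and syndetic sets are not small.
If $p$ lies in a minimal set $M$ and $O$ is a neighborhood of $p$ in $M$,
then finitely many translates of $O$ cover $M$, so $\{t:tp\in O\}$ is syndetic.
Since $p,tp\in\overline{A}$ implies $t\in AA^{-1}$,
the set $AA^{-1}$ is syndetic whenever $A$ is piecewise syndetic.

In the next two lemmas, $\pi$ is a unitary representation of $G$ on a Hilbert space $\cH$,
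and $T$ is a unitary operator commuting with $\pi$
such that $T^{n}\to0$ weakly as $|n|\to\infty$.
It follows that
\begin{equation}\label{mix}
\langle T^{n}w,w'\rangle\to0\quad\text{as $|n|\to\infty$, uniformly for $w,w'$ in any compact subset of $\cH$.}
\end{equation}
For a virtual homomorphism $\lambda$, let $\cH_{\lambda}$ be the set of $w\in\cH$ for which
$\{T^{\lfloor\lambda(x)\rfloor}\pi(x)w:x\in G_{\lambda}\}$ is precompact.
This is a closed subspace, invariant under $T^{\pm1}$ and $\pi(G_{\lambda})$.
So the orthogonal projection $P_{\lambda}$ onto it commutes with these operators.

The space $\cH_{\lambda}$ does not change when $\lambda$ is restricted to a finite index subgroup.
If $\lambda$ and $\lambda'$ do not agree on $G_{\lambda}\cap G_{\lambda'}$,
then $\lambda-\lambda'$ is unbounded there.
For $x$ in this subgroup, $w\in\cH_{\lambda}$ and $w'\in\cH_{\lambda'}$, we have
\[
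\langle w,w'\rangle=
\bigl\langle T^{\lfloor\lambda'(x)\rfloor-\lfloor\lambda(x)\rfloor}\,
T^{\lfloor\lambda(x)\rfloor}\pi(x)w,\ T^{\lfloor\lambda'(x)\rfloor}\pi(x)w'\bigr\rangle,
\]
and so $\langle w,w'\rangle=0$ by \eqref{mix}.
Thus any two of the spaces $\cH_{\lambda}$ are equal or orthogonal.

\begin{lma}\label{cocycle}
Let $v\in\cH$, and suppose that for every $\gve>0$ the set
\[
S_{\gve}=\bigl\{t\in G:\|T^{n}\pi(t)v-v\|<\gve\text{ for some }n\in\Z\bigr\}
\]
is syndetic.
Then $v\in\cH_{\lambda}$ for some virtual homomorphism $\lambda$.
\end{lma}

\begin{proof}
We may assume that $\|v\|=1$.
Let $X$ be the closure of $\{T^{n}\pi(t)v:n\in\Z,\ t\in G\}$.
If $G=ES_{\gve}$ with $E$ finite,
then $X$ is covered by the balls of radius $2\gve$ around the points $T^{n}\pi(t)v$,
$n\in\Z$, $t\in E$.
For $w,w'\in X$ we have $\|T^{n}w-w'\|\to\sqrt2$ as $|n|\to\infty$.
So, for $\gve<1/4$, a closed ball of radius $1/2$ in $X$ meets only finitely many of these balls.
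Hence closed balls of radius $1/2$ in $X$ are compact,
and there is a compact set $Y\subset X$ with $X=\bigcup_{n}T^{n}Y$.

By \eqref{mix}, there is $n_{0}$ such that $\|T^{n}w-w'\|\geq1$
for all $w,w'\in Y$ and $|n|>n_{0}$.
For $w\in X$, let $b(w)$ be the least $n$ with $w\in T^{n}Y$.
Then $b$ is a Borel function, $b(Tw)=b(w)+1$, and
\begin{equation}\label{near}
|b(w)-b(w')|\leq n_{0}\quad\text{whenever}\quad\|w-w'\|<1.
\end{equation}

Let $\Omega$ be the space of $T$-orbits in $X$,
with the metric $d(\bar w,\bar w')=\inf_{n}\|T^{n}w-w'\|$.
It is compact, the map $X\to\Omega$ is a local isometry, and $G$ acts on $\Omega$ by isometries.
The formula $c(t,\bar w)=b(\pi(t)w)-b(w)$ defines Borel functions $c(t,\cdot)$ on $\Omega$, and
\[
c(st,\omega)=c(s,t\omega)+c(t,\omega).
\]
Since $\pi(t)$ is an isometry, \eqref{near} gives
$|c(t,\omega)-c(t,\omega')|\leq2n_{0}$ for all $t$ whenever $d(\omega,\omega')<1$.

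Call two points of $\Omega$ equivalent
if they are joined by a finite chain with steps of length less than $1$.
The classes are open, so they are finite in number and compact, and $G$ permutes them.
Let $\Omega_{1}$ be the class of $\bar v$.
Its stabilizer $G_{1}$ has finite index in $G$.
By compactness, the points of $\Omega_{1}$ are joined to $\bar v$ by chains of bounded length.
Hence $c(t,\omega)-c(t,\bar v)$ is bounded on $G\times\Omega_{1}$.

The isometry group of $\Omega_{1}$ is compact,
so $\Omega_{1}$ carries a $G_{1}$-invariant probability measure $\nu$.
Then $\lambda(t)=-\int c(t,\omega)\,d\nu(\omega)$ is a homomorphism $G_{1}\to\R$,
and $\lambda(t)+c(t,\bar v)$ is bounded on $G_{1}$.
Thus $b\bigl(T^{\lfloor\lambda(t)\rfloor}\pi(t)v\bigr)$ is bounded on $G_{1}$.
The vectors $T^{\lfloor\lambda(t)\rfloor}\pi(t)v$ therefore lie in finitely many of the sets $T^{n}Y$.
\end{proof}

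\begin{lma}\label{level}
Let $u\in\cH$ be a unit vector, put $\varphi(x,n)=\langle T^{n}\pi(x)u,u\rangle$,
and suppose that $\varphi(s^{-1}xs,n)=\varphi(x,n)$ for all $s,x,n$.
Let $f\colon G\to\Z$ be any function and let $\eta>0$.
Then there are virtually affine functions $\ell_{1},\ldots,\ell_{m}$ and a constant $C$
such that, with $V_{i}$ as in Theorem~\ref{local}, the set
\[
A=\bigl\{x\in G:|\varphi(x,f(x))|\geq\eta\bigr\}\setminus(V_{1}\cup\cdots\cup V_{m})
\]
is small.
\end{lma}

\begin{proof}
By orthogonality, only finitely many of the spaces $\cH_{\lambda}$
satisfy $\|P_{\lambda}u\|\geq\eta$.
Choose one $\lambda$ for each of them, and call the resulting finite set $\Lambda$.
For each $\lambda\in\Lambda$, fix representatives $t$ of the cosets $G_{\lambda}t$.
Let the $\ell_{i}$ be the functions $x\mapsto\lambda(xt^{-1})$ on these cosets.
For $x\in G_{\lambda}t$ we have
\[
P_{\lambda}T^{n}\pi(x)u=T^{n}\pi(xt^{-1})P_{\lambda}\pi(t)u,
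\]
and $P_{\lambda}\pi(t)u\in\cH_{\lambda}$.
So, by \eqref{mix}, we can choose $C$ such that
$|\langle P_{\lambda}T^{n}\pi(x)u,u\rangle|\leq\eta/2$ whenever $|n-\lambda(xt^{-1})|>C$.
With these choices,
\begin{equation}\label{far}
\bigl|\langle P_{\lambda}T^{f(x)}\pi(x)u,u\rangle\bigr|\leq\eta/2
\qquad\text{for all $x\in A$ and $\lambda\in\Lambda$.}
\end{equation}

Suppose that $\overline{A}$ meets a minimal set $M\subset\beta G$.
For $p\in M$, let $v(p)$ be the weak limit of $T^{f(x)}\pi(x)u$ as $x\to p$.
The map $p\mapsto v(p)$ is weakly continuous, so $\|v(p)\|$ is lower semicontinuous.
By Baire's theorem, this norm has a point of continuity $p$
in the nonempty open subset $M\cap\overline{A}$ of $M$.
Weak convergence together with convergence of norms implies strong convergence,
so $v(\cdot)$ is norm continuous at $p$.
Put $v=v(p)$, and note that $|\langle v,u\rangle|\geq\eta$.

We check that $v$ satisfies the hypothesis of Lemma~\ref{cocycle}.
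For $\gve>0$, the set
\[
R=\bigl\{r\in G:rp\in\overline{A},\ \|v(rp)-v\|<\gve/2\bigr\}
\]
is syndetic.
For $r,s\in R$, write $r\sim s$ if the function $x\mapsto f(rx)-f(sx)$
is constant on some member of $p$.
This is an equivalence relation.
Put $u_{r}(x)=T^{f(rx)}\pi(rx)u$.
If $r\not\sim s$, then $|f(rx)-f(sx)|\to\infty$ as $x\to p$.
By the conjugation invariance of $\varphi$, we then have
\[
\langle u_{r}(x),u_{s}(x)\rangle
=\varphi\bigl(s^{-1}r,\,f(rx)-f(sx)\bigr)\to0\qquad\text{as }x\to p.
\]
On the other hand, $|\langle u_{r}(x),u\rangle|\geq\eta$ on a member of $p$,
because $rp\in\overline{A}$.
So, if $r_{1},\ldots,r_{j}$ are pairwise inequivalent,
there are unimodular coefficients $\theta_{i}(x)$ such that
\[
j\eta\leq\lim_{x\to p}\Bigl\|\sum_{i=1}^{j}\theta_{i}(x)u_{r_{i}}(x)\Bigr\|=\sqrt{j}.
\]
Thus $R$ has at most $\eta^{-2}$ classes, and one of them, $R_{0}$, is piecewise syndetic.
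Let $r,s\in R_{0}$, with $f(rx)-f(sx)=n$ on a member of $p$.
Then $v(rp)=T^{n}\pi(rs^{-1})v(sp)$, whence $\|T^{n}\pi(rs^{-1})v-v\|<\gve$.
So $S_{\gve}$ contains the syndetic set $R_{0}R_{0}^{-1}$.

By Lemma~\ref{cocycle}, $v\in\cH_{\lambda}$ for some $\lambda$.
Since $\|v\|\leq1$ and $|\langle v,u\rangle|\geq\eta$, we have $\|P_{\lambda}u\|\geq\eta$,
and we may take $\lambda\in\Lambda$.
Letting $x\to p$ in \eqref{far} gives
$|\langle v,u\rangle|=|\langle P_{\lambda}v,u\rangle|\leq\eta/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Any set of the form $V_{i}$ is closed.
Indeed, by (b), the function $e\bigl(s(f-\ell_{i})\bigr)$
is continuous on the clopen set $\operatorname{dom}\ell_{i}$ for every $s\in\R$.
The interval $[-C,C]$ is compact, hence closed,
in the Hausdorff topology induced on $\R$ by the functions $y\mapsto e(sy)$.

Replacing $f$ by $x\mapsto f(xx_{0})-f(x_{0})$, we may assume that $x_{0}=1$ and $f(1)=0$.
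For $d\in\N$, let $L_{d}$ be the set of pairs
$(\alpha,\sigma)\in(\R/\Z)\times\Hom(G,U(d))$ such that, for all $x\in G$,
\[
\|\sigma(x)-I\|<1/d\quad\Longrightarrow\quad\re e(\alpha f(x))\geq1/2.
\]
Here the norm is the operator norm, and $\Hom(G,U(d))$ has the topology of pointwise convergence.
Each $L_{d}$ is closed, hence compact and metrizable.
Since $f$ is continuous at $1$, and since we may add trivial summands to $\sigma$,
the projections of the sets $L_{d}$ cover $\R/\Z$.
Fix $d$ for which the projection has positive Lebesgue measure.
Lift the normalized Lebesgue measure on this projection to a probability measure $\mu$ on $L_{d}$.

For $a\in U(d)$ put $\psi(a)=\bigl|\frac12+\frac{1}{2d}\tr a\bigr|^{2N}$,
and let $\delta$ be the Haar integral of $\psi$.
The function $\bigl|\frac12+\frac{1}{2d}\tr a\bigr|$ attains its maximum $1$ only at $I$.
So we can fix $N$ large enough that
\[
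\psi(a)\leq\delta/12\qquad\text{whenever}\quad\|a-I\|\geq1/d.
\]
The function $\psi$ is the normalized character of a finite-dimensional representation of $U(d)$.
Hence it is a class function, and $\psi(a)=\langle\tau(a)\xi,\xi\rangle$
for a unitary representation $\tau$ on a finite-dimensional space $W$ and a unit vector $\xi\in W$.
The projection of $\xi$ onto the $\tau$-invariant vectors has squared norm $\delta$.

On $\cH=L^{2}(\mu;W)$ define
\[
(\pi(x)h)(\alpha,\sigma)=\tau(\sigma(x))h(\alpha,\sigma),\qquad
(Th)(\alpha,\sigma)=e(\alpha)h(\alpha,\sigma),
\]
and let $u$ be the constant function $\xi$.
The $\alpha$-marginal of $\mu$ is absolutely continuous,
so $T^{n}\to0$ weakly by the Riemann--Lebesgue lemma.
The function
\[
\varphi(x,n)=\langle T^{n}\pi(x)u,u\rangle=\int e(\alpha n)\,\psi(\sigma(x))\,d\mu(\alpha,\sigma)
\]
is invariant under conjugation of $x$.
Splitting the integral according to whether $\|\sigma(x)-I\|<1/d$, we obtain
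\begin{equation}\label{corr}
\re\varphi(x,f(x))\geq\tfrac12\varphi(x,0)-\tfrac32\cdot\tfrac{\delta}{12}
=\tfrac12\varphi(x,0)-\tfrac{\delta}{8}.
\end{equation}

Let $\cH_{0}$ be the space of vectors with precompact $\pi(G)$-orbit,
and write $u=u_{0}+u_{1}$ with $u_{0}\in\cH_{0}$ and $u_{1}\perp\cH_{0}$.
Then
\[
\varphi(x,0)=\langle\pi(x)u_{0},u_{0}\rangle+\langle\pi(x)u_{1},u_{1}\rangle.
\]
The space $\cH_{0}$ is a direct sum of finite-dimensional representations,
so the first term is continuous on $G^{\#}$.
It contains the invariant vectors, so $\|u_{0}\|^{2}\geq\delta$.
Thus
\[
V=\bigl\{x:\re\langle\pi(x)u_{0},u_{0}\rangle>3\delta/4\bigr\}
\]
is an open neighborhood of $1$.

We claim that $Z=\{x:|\langle\pi(x)u_{1},u_{1}\rangle|>\delta/4\}$ is small.
Let $M\subset\beta G$ be minimal,
and for $p\in M$ let $w(p)$ be the weak limit of $\pi(x)u_{1}$ as $x\to p$.
Then $w(tp)=\pi(t)w(p)$.
The function $\|w(p)\|$ is invariant and lower semicontinuous, hence constant on $M$.
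So $w$ is norm continuous, $w(M)$ is compact, and $w(p)\in\cH_{0}$.
But $w(p)\perp\cH_{0}$, so $w(p)=0$, and the claim follows.

On $V\setminus Z$ we have $\varphi(x,0)\geq\delta/2$,
and hence $|\varphi(x,f(x))|\geq\delta/8$ by \eqref{corr}.
Lemma~\ref{level} with $\eta=\delta/8$ now gives sets $V_{1},\ldots,V_{m}$
such that $V\setminus(V_{1}\cup\cdots\cup V_{m})$ is small.
This set is also open, so it is empty by (a).
\end{proof}

Van Douwen raised the homeomorphism problem for abelian groups;
see \cite{vd} and the survey \cite{d}.
Nonhomeomorphic Bohr topologies on abelian groups of equal cardinality were first found
by Kunen \cite{k} and by Dikranjan and Watson \cite{dw}.
The recent preprint \cite{emb} separates $\Z$ from $\Z^{2}$ and from the additive group of rationals,
so the fact that $\Z^{\#}\not\approx(\Z^{2})^{\#}$, which is contained in Theorem~\ref{main1}, is not new.
Homeomorphisms were built from finite index subgroups by Hart and Kunen \cite{hk},
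and from continuous sections by Comfort, Hern\'andez and Trigos-Arrieta \cite{cht};
we have used both devices.
Hern\'andez \cite{h} showed that, among finitely generated groups without nonabelian free subgroups,
convergent sequences detect the failure to be virtually abelian.

Three of the ideas in the proof of Theorem~\ref{local} are familiar from other settings.
The relation between minimal ultrafilters and vectors with precompact orbit is explained in \cite{b}.
Points of weak-to-norm continuity are a classical tool, see \cite{n}.
Testing a map for additive structure by composing it with characters of the target appears in \cite{gt}.

Our method does not classify all finitely generated groups.
It does show that the list in Theorem~\ref{main2} is incomplete once free subgroups are allowed:

\begin{thm}\label{free}
Let $G$ be a countable group with uncountably many pairwise inequivalent
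homomorphisms to $SO(3)$ with dense image.
Then $G^{\#}$ is not homeomorphic to a subspace of $\Sigma$.
\end{thm}

This applies to every countable group that maps onto the free group $F_{2}$.
Indeed, one can send the two generators to rotations through the same angle,
an irrational multiple of $2\pi$, about two perpendicular axes.
Thus $F_{2}^{\#}\not\approx(\Z\wr\Z)^{\#}$,
although both groups have infinite virtual first Betti number.

\begin{proof}[Proof of Theorem~\ref{free}]
Let $f\colon G^{\#}\to\Z^{\#}$ be continuous, let $x_{0}\in G$,
and take $\ell_{i}$ and $V_{i}$ from Theorem~\ref{local}.
The $V_{i}$ are closed, so we may discard those that do not contain $x_{0}$.
On $V_{i}$, the function $f-\ell_{i}$ is bounded
and $e\bigl(s(f-\ell_{i})\bigr)$ is continuous for all $s$.
Taking $s>0$ small, we see that $f-\ell_{i}$ is a continuous real function on $V_{i}$.
Let $\lambda_{i}$ be the virtual homomorphism underlying $\ell_{i}$.
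Then for each $j\in\N$ there is a neighborhood $U_{j}$ of $x_{0}$,
defined by a single representation, such that every $x\in U_{j}$ satisfies
\[
|f(x)-f(x_{0})-\lambda_{i}(xx_{0}^{-1})|<1/j\qquad\text{for some }i.
\]
Hence, for any given $\alpha$, the value $e(\alpha f(x))$ is close to $e(\alpha f(x_{0}))$
provided that $x\in U_{j}$ for a large $j$
and all the values $e(\alpha\lambda_{i}(xx_{0}^{-1}))$ are defined and close to $1$.
By (b), the last condition holds on a neighborhood of $x_{0}$
defined by a representation with virtually abelian image.
Since $G$ is countable, $f$ is therefore continuous in the topology generated by
the representations with virtually abelian image together with countably many others.

Suppose now that $G^{\#}$ embeds in $\Sigma$, and apply this to each coordinate of the embedding.
Then the whole Bohr topology is generated by the representations with virtually abelian image
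and a countable family $\mathcal{S}$, which we may take closed under direct sums.
Let $\rho\colon G\to SO(3)$ have dense image.
There are $\sigma\in\mathcal{S}$, a representation $\theta$ with virtually abelian image,
and $\gve>0$ such that $\|\rho(x)-I\|\leq1$
whenever $\|\sigma(x)-I\|<\gve$ and $\|\theta(x)-I\|<\gve$.

Let $\Gamma$ be the closure of $\{(\sigma(x),\theta(x),\rho(x)):x\in G\}$.
The elements of $\Gamma$ of the form $(I,I,a)$ make up a subgroup on which $\|a-I\|\leq1$,
and such a subgroup is trivial.
So the kernel of the first projection of $\Gamma$ embeds in $\overline{\theta(G)}$
and is virtually abelian.
Its image in $SO(3)$ is a virtually abelian normal subgroup, and hence is trivial.
Thus $\rho$ factors continuously through the compact Lie group $\overline{\sigma(G)}$.
Each such group has only countably many inequivalent finite-dimensional representations,
and $\mathcal{S}$ is countable.
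This contradicts the hypothesis.
\end{proof}

\medskip\noindent{\bf Remark.}
For groups containing $F_{2}$, Theorems~\ref{main1} and \ref{free}
give only necessary conditions for a homeomorphism.
In particular, we do not know whether $F_{2}$, $F_{2}\times F_{2}$
and the fundamental group of a closed surface of genus two
have homeomorphic Bohr topologies.

\begin{thebibliography}{99}

\bibitem{b} V. Bergelson,
\emph{Minimal idempotents and ergodic Ramsey theory},
Topics in dynamics and ergodic theory, 8--39,
London Math. Soc. Lecture Note Ser. {\bf310}, Cambridge Univ. Press, Cambridge, 2003.

\bibitem{emb}
\emph{Bohr embeddings into integer lattices},
preprint, arXiv:2612.48728.

\bibitem{cht} W. W. Comfort, S. Hern\'andez, F. J. Trigos-Arrieta,
\emph{Cross sections and homeomorphism classes of Abelian groups equipped with the Bohr topology},
Topology Appl. {\bf115} (2001), 215--233.

\bibitem{d} D. Dikranjan,
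\emph{van Douwen's problems related to the Bohr topology},
Proceedings of the Ninth Prague Topological Symposium (2001), 37--50,
Topology Atlas, Toronto, 2002; arXiv:math/0204120.

\bibitem{dw} D. Dikranjan, S. Watson,
\emph{A solution to van Douwen's problem on Bohr topologies},
J. Pure Appl. Algebra {\bf163} (2001), 147--158.

\bibitem{vd} E. K. van Douwen,
\emph{The maximal totally bounded group topology on $G$ and the biggest minimal $G$-space,
for Abelian groups $G$},
Topology Appl. {\bf34} (1990), 69--91.

\bibitem{gt} B. Green, T. Tao,
\emph{An equivalence between inverse sumset theorems and inverse conjectures for the $U^{3}$ norm},
Math. Proc. Cambridge Philos. Soc. {\bf149} (2010), 1--19.

\bibitem{hk} J. E. Hart, K. Kunen,
\emph{Bohr compactifications of discrete structures},
Fund. Math. {\bf160} (1999), 101--151.

\bibitem{h} S. Hern\'andez,
\emph{The Bohr topology of discrete nonabelian groups},
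J. Lie Theory {\bf18} (2008), 733--746.

\bibitem{k} K. Kunen,
\emph{Bohr topologies and partition theorems for vector spaces},
Topology Appl. {\bf90} (1998), 97--107.

\bibitem{n} I. Namioka,
\emph{Separate continuity and joint continuity},
Pacific J. Math. {\bf51} (1974), 515--531.

\bibitem{s} W. Sierpi\'nski,
\emph{Sur une propri\'et\'e topologique des ensembles d\'enombrables denses en soi},
Fund. Math. {\bf1} (1920), 11--16.

\bibitem{t} J. Tits,
\emph{Free subgroups in linear groups},
J. Algebra {\bf20} (1972), 250--270.

\end{thebibliography}
\end{document}
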